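\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem{step}{Step}

\title[Calabi-Yau type and Cox rings]{Varieties of Calabi-Yau type and their Cox rings, without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a normal projective variety in characteristic zero is of Calabi-Yau type exactly when its Cox ring is log canonical at all valuations. The ring need not be Noetherian, and the statement becomes false if only valuations of rank one are tested. We also treat positive characteristic and varieties of Fano type.
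\end{abstract}

\maketitle

\section{Introduction}

A normal projective variety $X$ is of Calabi-Yau type if it carries an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ log canonical and $K_X+\Delta\sim_{\Q}0$. Kawamata and Okawa \cite[Theorem 1.1]{ko} proved that a Mori dream space in characteristic zero has this property if and only if its Cox ring is log canonical. The analogue for Fano type is due to Gongyo, Okawa, Sannai and Takagi \cite{gost}, and Brown \cite{b} obtained the `only if' parts independently. Local and relative Cox rings were later studied in \cite{bm}. The related characterizations of Fano type in \cite{cg,zhu} require the anticanonical ring to be finitely generated.

Finite generation is a serious restriction in the Calabi-Yau case. It fails for many K3 surfaces, and for the blow-up of the plane at nine very general points. In this paper we remove it, together with $\Q$-factoriality and every assumption on the class group.

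A Cox ring $R$ is always a Krull domain, and a multiple of its canonical class is trivialized by a pluricanonical form $\Theta$. We call $R$ \emph{strongly log canonical} if $\Theta$ has at most logarithmic poles at every valuation ring containing $R$, of any rank (Definitions \ref{forms} and \ref{ringlc}). For rings of finite type in characteristic zero this is the usual log canonicity. The same condition on pairs defines varieties \emph{strongly of Calabi-Yau type}. When the class group is too large for a Cox ring to exist, we use the multi-section ring of any \emph{admissible} group, that is, a finitely generated group of Weil divisors containing an ample Cartier divisor and a pluri-anticanonical divisor.

\begin{theo}\label{main}
Let $X$ be a normal projective variety over a perfect field $k$. Let $R$ be a Cox ring of $X$, or more generally the multi-section ring of an admissible group. We do not assume that $R$ is Noetherian.
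\begin{enumerate}[(1)]
\item If $k$ has characteristic zero, then $X$ is of Calabi-Yau type if and only if $R$ is strongly log canonical.
\item In any characteristic, $X$ is strongly of Calabi-Yau type if and only if $R$ is strongly log canonical.
\end{enumerate}
\end{theo}

For Mori dream spaces, (1) is the theorem of \cite{ko}. One might hope to test only divisorial valuations in general. Example \ref{cusp} disproves this: even all the valuations of rank one do not suffice.

For Mori dream spaces in positive characteristic we also get a statement involving only the usual definitions.

\begin{theo}\label{charp}
In the situation of Theorem \ref{main}, suppose that $R$ is of finite type. Then $\Spec R$ is log canonical if and only if $X$ becomes of Calabi-Yau type over a purely transcendental extension $k(c_1,\dots,c_N)$ for some $N\ge0$. If $\dim X\le 3$, one can take $N=0$.
\end{theo}

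In positive characteristic and dimension at least four, we do not prove that log canonical implies strongly log canonical. This implication would give $N=0$ in all dimensions.

Theorem \ref{fano} is the version for Fano type. It shows that the finite generation in \cite[Theorem 1.1]{gost} follows from the condition on singularities, once that condition is imposed at all valuations.

Here is an outline of the proof. The `only if' direction is a direct computation with forms. For the converse, \cite{ko} runs an anticanonical MMP, which is not available to us. Instead, a compactness argument shows that finitely many elements of $R$ already witness its log canonicity. This is where valuations of higher rank enter. Linear programming duality, applied to torus-invariant valuations, then gives a single pluri-anticanonical system which is log canonical at every valuation of $X$. Finally we average general members of this system. The last step is known when a log resolution exists \cite{ta1,lee}, and we give an elementary proof adapted to our setting.

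The use of logarithmic differentials at arbitrary valuations is taken from Temkin \cite{te} and H\"ubner \cite{hu}. Asymptotic conditions on $-K_X$ along divisorial valuations were studied by Choi and Park \cite{cp}. Lee \cite[Theorem 1.3]{lee} derives a log canonical boundary from such conditions, assuming finite generation and a log resolution.

\section{Preliminaries}

From now on $k$ is a perfect field, and $X$ is a normal projective variety over $k$ of dimension $n$ with function field $K$. Replacing $k$ by a finite extension, we assume $H^0(X,\OO_X)=k$.

Valuations are written additively and are trivial on $k$. They may have any rank, and the trivial valuation is allowed. A valuation is \emph{divisorial} if it is equivalent to $\ord_E$ for a prime divisor $E$ on a normal model. By Zariski's theorem, this means that the residue field has transcendence degree one less than the field itself. By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield is divisorial or trivial.

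\begin{defi}[cf. \cite{te,hu}]\label{forms}
Let $F/k$ be a finitely generated field of transcendence degree $d$. An \emph{$m$-form} is a non-zero element of $(\bigwedge^d\Omega_{F/k})^{\otimes m}$, where $m\geq1$. A \emph{log form} is a non-zero element
\[
\eta=\dlog y_1\wedge\dots\wedge\dlog y_d,\qquad y_i\in F^*.
\]
An $m$-form $\theta$ is \emph{lc} (resp. \emph{klt}) \emph{at a valuation $v$} if $v(\theta/\eta^m)\ge0$ (resp. $>0$) for some log form $\eta$.
\end{defi}

The $y_i$ in a log form are a separating transcendence basis. Such bases exist, so every form is lc at the trivial valuation. Both conditions are unchanged when $\theta$ is replaced by a power. A product of two forms which are lc at $v$ is lc at $v$, and it is klt if one factor is. Indeed, if $v(\eta_2/\eta_1)\ge0$, then $\eta_1$ can be used wherever $\eta_2$ can.

\begin{lem}\label{basic}
Let $\theta$ be an $m$-form of $F$.
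\begin{enumerate}[(1)]
\item Suppose that $v$ has a center $x$ on a smooth model, and that near $x$ the divisor $\divi\theta$ has simple normal crossing support and coefficients $\ge -m$. Then $\theta$ is lc at $v$. If the coefficients are $>-m$ and $v$ is non-trivial, then $\theta$ is klt at $v$.
\item $\theta$ is lc (resp. klt) at $\ord_E$ if and only if $\ord_E\theta\ge-m$ (resp. $>-m$).
\item Suppose that $\bar F=F\otimes_k\bar k$ is a field. If $\theta$ is lc at a valuation $\bar v$ of $\bar F$, then it is lc at $v=\bar v|_F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a regular system of parameters $z_1,\dots,z_c$ at $x$ with $\divi\theta=\sum a_i\divi z_i$ near $x$. Add units $z_{c+1},\dots,z_d$ lifting a separating transcendence basis of the residue field. The $dz_i$ form a basis of the differentials at $x$. For $\eta=\bigwedge\dlog z_i$, the function $\theta/\eta^m$ is therefore a unit times $\prod_{i\le c}z_i^{a_i+m}$. If $v$ is non-trivial, then $c\ge1$.

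(2) One direction follows from (1). The other holds because a log form has at most a simple pole along $E$.

(3) The valuation ring $\OO_{\bar v}$ is a localization of the ind-\'etale $\OO_v$-algebra $\OO_v\otimes_k\bar k$, and the two value groups agree. So any element of $\bar F^*$ is of the form $fu/u'$, where $f\in F^*$ and $u,u'\in\OO_v\otimes_k\bar k$ have value zero. If $u=\sum\alpha_ja_j$ with $\alpha_j\in\bar k$ and $0\neq a_j\in\OO_v$, then $\dlog u=\sum(\alpha_ja_j/u)\dlog a_j$. Hence every log form $\bar\eta$ of $\bar F$ is an $\OO_{\bar v}$-linear combination of log forms of $F$. One of these, say $\eta$, satisfies $\bar v(\bar\eta/\eta)\ge0$ and can replace $\bar\eta$.
\end{proof}

\begin{defi}\label{pairs}
Let $\Delta$ be an effective $\Q$-divisor on a normal variety $Z$ with $K_Z+\Delta$ $\Q$-Cartier. A \emph{generator} at $z\in Z$ is an $m$-form with divisor $-m\Delta$ near $z$. The pair is \emph{strongly lc} (resp. \emph{strongly klt}) if, for each non-trivial valuation $v$ with a center $z\in Z$, the generators at $z$ are lc (resp. klt) at $v$.

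We call $X$ \emph{strongly of Calabi-Yau type} if there is a strongly lc pair $(X,\Delta)$ with $K_X+\Delta\sim_{\Q}0$. We call it \emph{strongly of Fano type} if there is a strongly klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample.
\end{defi}

\begin{rem}\label{same}
By Lemma \ref{basic}(2), testing only divisorial valuations gives the usual notions. By Lemma \ref{basic}(1), the word `strongly' is superfluous for a pair with a log resolution. This covers characteristic zero, and dimension at most three by \cite{cop1,cop2}.
\end{rem}

We next record a form of the quasi-compactness of the Riemann-Zariski space.

\begin{lem}\label{compact}
Let $A\subset F$ be a $k$-subalgebra and let $S\subset F^*$. Suppose that every valuation which is non-negative on $A$ is non-negative on some element of $S$. Then the same holds with $A$ and $S$ replaced by suitable finite subsets.
\end{lem}

\begin{proof}
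The elements $s^{-1}$, $s\in S$, generate the unit ideal of $A[s^{-1}:s\in S]$. Otherwise some valuation would be non-negative on $A$ and positive on all $s^{-1}$, by \cite[Theorem 10.2]{ma}. So $1$ is a polynomial without constant term in finitely many $s^{-1}$, with coefficients in $A$. Take these elements $s$ and these coefficients.
\end{proof}

Let $L=K(t_1,\dots,t_r)$ and $\tau=\dlog t_1\wedge\dots\wedge\dlog t_r$. For an $m$-form $\theta=g\eta^m$ of $K$, we write $\theta\tau^m$ for the $m$-form $g(\eta\wedge\tau)^m$ of $L$. Let $v$ be a valuation of $K$ with values in an ordered group $\Lambda$, and let $\ell:\Z^r\to\Lambda$ be a homomorphism. The associated \emph{Gauss valuation} of $L$ is defined by
\[
w_{v,\ell}\Bigl(\sum f_Dt^D\Bigr)=\min_D\bigl(v(f_D)+\ell(D)\bigr).
\]
If $\Lambda=\Q$ and $v$ is divisorial or trivial, then $w_{v,\ell}$ is divisorial or trivial, as one sees from its residue field.

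\begin{lem}\label{gauss}
Let $w$ be a valuation of $L$, let $v=w|_K$ and let $\varphi\in L^*$. If
\[
w(\varphi)+v(\theta/\eta^m)\ge0\quad(\text{resp. }>0)
\]
for some log form $\eta$ of $K$, then $\varphi\theta\tau^m$ is lc (resp. klt) at $w$. The converse holds if $w$ is a Gauss valuation.
\end{lem}

\begin{proof}
The first assertion holds because $\eta\wedge\tau$ is a log form. Let $w$ be a Gauss valuation. For $\Phi=\sum f_Dt^D\neq0$ we have
\[
\dlog\Phi=\sum_{f_D\neq0}\frac{f_Dt^D}{\Phi}\,(\dlog f_D+\dlog t^D),
\]
with coefficients in $\OO_w$. Thus a log form $\zeta$ of $L$ is an $\OO_w$-linear combination of forms $\eta\wedge\tau$, with $\eta$ a log form of $K$. One of them satisfies $w(\zeta/(\eta\wedge\tau))\ge0$ and can replace $\zeta$.
\end{proof}

We now turn to the rings.

\begin{defi}
A finitely generated group $\Gamma$ of Weil divisors on $X$ is \emph{admissible} if it contains an ample Cartier divisor and a divisor $G\sim-mK_X$ with $m\ge1$. We identify $\Gamma$ with $\Z^r$ and put
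\[
R=\bigoplus_{D\in\Gamma}H^0(X,D)\,t^D\subset L .
\]
As in \cite{ko}, $R$ is a \emph{Cox ring} if $\Gamma_{\Q}\to\Cl(X)_{\Q}$ is bijective. Such a group is always admissible.
\end{defi}

Fix an admissible $\Gamma$ and an $m$-form $\theta$ of $K$ with $\divi\theta=-G$, and set
\[
\Theta=t^G\theta\tau^m .
\]
Let $U$ be the smooth locus of $X$. Let $Y=\Spec_U\bigoplus_{D\in\Gamma}\OO_U(D)t^D$, which is a torus bundle over $U$.

\begin{lem}\label{krull}
The ring $R$ is a Krull domain with fraction field $L$. Its localizations at height one primes are the local rings of the prime divisors of $Y$. The form $\Theta$ has neither zeros nor poles on $Y$.
\end{lem}

\begin{proof}
We have $R=H^0(Y,\OO_Y)$ since $X$ is normal. Let $s\in R$ be a section of an ample Cartier divisor whose non-vanishing locus $X_s$ lies in $U$. Then $\Spec R_s$ is the part of $Y$ over $X_s$. These sets cover $Y$, so $Y$ is open in $\Spec R$. Moreover, $R$ is the intersection of the local rings of the prime divisors of $Y$. The first two assertions follow from \cite[Theorem 12.3]{ma}.

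If $g$ is a local equation of $G$ on $U$, then $\Theta=(t^G/g)(g\theta)\tau^m$. Here $t^G/g$ is a unit on $Y$, and $(g\theta)\tau^m$ generates $\omega_Y^{\otimes m}$.
\end{proof}

The last property determines $\Theta$ up to powers and units of $R$. So the following definition depends only on the $k$-algebra $R$.

\begin{defi}\label{ringlc}
The ring $R$ is \emph{strongly log canonical} (resp. \emph{strongly log terminal}) if $\Theta$ is lc (resp. klt) at every non-trivial valuation of $L$ which is non-negative on $R$.
\end{defi}

\begin{rem}
If $R$ is of finite type, this is Definition \ref{pairs} for $(\Spec R,0)$. In characteristic zero the lc condition can always be expressed by ordinary discrepancies. Namely, it holds if and only if there is a finitely generated subalgebra $R'\subset R$ such that $\ord_E\Theta\ge-m$ whenever $\ord_E$ is non-negative on $R'$. Necessity follows from Lemma \ref{compact}. For sufficiency, enlarge $R'$ until its fraction field is $L$, and apply Lemma \ref{basic}(1) to a resolution of $\Spec R'$ on which $\divi\Theta$ has simple normal crossing support.
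\end{rem}

Finally we need a theorem of Bertini type. For a finite-dimensional $k$-subspace $W\subset K$, let $W^M$ be the span of the products of $M$ elements of $W$, and put $v(W)=\min_{g\in W}v(g)$.

\begin{prop}\label{bertini}
Let $\sigma$ be an $e$-form of $K$. Suppose that for each valuation $v$ of $K$ there is $0\ne g\in W$ such that $\sigma/g$ is lc at $v$. Then there are $M\ge1$ and $0\neq f\in W^M$ such that $\sigma^M/f$ is lc at all valuations of $K$.
\end{prop}

The proof uses two lemmas. In both, $\eta=\bigwedge\dlog y_i$ is a fixed log form of $K$.

\begin{lem}\label{toric}
For each finite non-empty set $\Sigma\subset\Z^n$ there is an integer $C\geq1$ with the following property. For every Laurent polynomial $\Phi\in k[y_1^{\pm1},\dots,y_n^{\pm1}]$ with support $\Sigma$ and every valuation $v$ of $K$, there is a log form $\eta'$ with
\[
0\le v(\Phi)-\min_{J\in\Sigma}v(y^J)\le C\,v(\eta/\eta').
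\]
\end{lem}

\begin{proof}
Denote the middle term by $\delta(\Phi)$. It is non-negative and does not change when $\Phi$ is multiplied by a monomial. We use induction on $|\Sigma|$. If $|\Sigma|=1$, take $\eta'=\eta$.

Let $|\Sigma|\ge2$. Suppose that $k$ has characteristic $p>0$ and all elements of $\Sigma$ are congruent modulo $p$. Then $\Phi=y^J\Psi^p$ for a fixed $J\in\Sigma$, the support of $\Psi$ is $(\Sigma-J)/p$, and $\delta(\Phi)=p\,\delta(\Psi)$. After finitely many such reductions, we may assume that the image of $\Sigma$ in $k^n$ has at least two elements.

Choose $J\in\Sigma$ with $v(y^J)$ minimal. Then choose $J'\in\Sigma$ and $i$ with $J_i\ne J'_i$ in $k$. Put $g=\Phi/y^{J'}$ and $g'=y_i\,\partial g/\partial y_i$. The support of $g'$ is a proper subset of $\Sigma-J'$ containing $J-J'$. Therefore
\[
\delta(\Phi)=\delta(g')+v(g/g').
\]
Replacing $y_i$ by $g$ in $\eta$ gives the log form $\eta_1=(g'/g)\eta$, and $v(\eta/\eta_1)=v(g/g')$. By induction, $\delta(g')\le C'v(\eta/\eta_2)$ for a log form $\eta_2$. Here $C'$ depends only on $\Sigma$, since only finitely many supports can occur. Take $C=C'+1$, and choose $\eta'\in\{\eta_1,\eta_2\}$ with $v(\eta/\eta')$ maximal.
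\end{proof}

Let $g_1,\dots,g_N$ be a basis of $W$, and write $g_c=\sum c_ig_i$ for $c\in k^N$.

\begin{lem}\label{general}
There are an integer $C\geq1$ and a non-zero polynomial $P\in k[c_1,\dots,c_N]$ with the following property. If $P(c)\ne0$, then for every valuation $v$ of $K$ there is a log form $\eta'$ with
\[
0\le v(g_c)-v(W)\le C\,v(\eta/\eta').
\]
\end{lem}

\begin{proof}
Let $\iota_1=\mathrm{id},\iota_2,\dots$ be the $k(y)$-embeddings of $K$ into a Galois closure of $K/k(y)$. Regarding the $c_i$ as variables, write
\[
\prod_j\Bigl(\sum_ic_i\,\iota_j(g_i)\Bigr)=Q^{-1}\Phi_c,\qquad \Phi_c=\sum_{J\in\Sigma}P_J(c)\,y^J,
\]
where $Q\in k[y]$ and the $P_J\in k[c]$ are non-zero. Put $P=\prod P_J$.

Extend $v$ to the Galois closure and set $\mu_j=\min_iv(\iota_j(g_i))$. By Gauss's lemma, the least value of a coefficient of the above polynomial in $c$ is $\sum\mu_j$. Hence $\sum\mu_j\ge\min_Jv(y^J)-v(Q)$. Now let $c\in k^N$ with $P(c)\neq0$. Since $v(\iota_j(g_c))\ge\mu_j$ for all $j$, we get
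\[
v(g_c)-v(W)\le\sum_j\bigl(v(\iota_j(g_c))-\mu_j\bigr)\le v(\Phi_c)-\min_{J\in\Sigma}v(y^J).
\]
The support of $\Phi_c$ is $\Sigma$, so Lemma \ref{toric} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bertini}]
Suppose first that $k$ is infinite. Apply Lemma \ref{compact} with $A=k$ to the functions $\sigma/(g\eta^e)$. We obtain a finite set $\mathcal H$ of log forms such that each $v$ satisfies $v(\sigma/\eta^e)\ge v(W)$ for some $\eta\in\mathcal H$. Take $C$ and $P$ as in Lemma \ref{general}, valid for all $\eta\in\mathcal H$, and let $M=NC$. Choose $c^1,\dots,c^M\in k^N$ outside the zero set of $P$ such that any $N$ of them are linearly independent. Put $f=\prod_jg_{c^j}$.

Fix $v$ and a corresponding $\eta\in\mathcal H$. The vectors $c$ with $v(g_c)>v(W)$ form a proper subspace, which contains fewer than $N$ of the $c^j$. Among the $M$ log forms supplied by Lemma \ref{general}, choose $\eta'$ with $b=v(\eta/\eta')\geq0$ maximal. Then $v(f)\le Mv(W)+NCb$, and so
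\[
v\bigl(\sigma^M/(f\eta'^{\,eM})\bigr)=Mv(\sigma/\eta^e)+eMb-v(f)\ge(eM-NC)b\ge0 .
\]

If $k$ is finite, apply this over $\bar k$. The resulting $f$ is defined over a finite extension of $k$, say of degree $a$. The product $f'$ of its $a$ conjugates lies in $W^{aM}$. The form $\sigma^{aM}/f'$ is a product of forms which are lc at all valuations of $K\otimes_k\bar k$. We conclude by Lemma \ref{basic}(3).
\end{proof}

\section{Proof of Theorem \ref{main}}

By Remark \ref{same}, it is enough to prove (2).

\subsection{Cox rings of varieties of Calabi-Yau type}

We begin with the `only if' direction.

\begin{theo}\label{onlyif}
If $X$ is strongly of Calabi-Yau type, then $R$ is strongly log canonical.
\end{theo}

\begin{proof}
For every non-zero $f\in H^0(X,lG)$ we have
\begin{equation}\label{factor}
\Theta^l=(ft^{lG})\,(\theta^l/f)\,\tau^{lm},\qquad ft^{lG}\in R .
\end{equation}
Let $(X,\Delta)$ be strongly lc with $K_X+\Delta\sim_{\Q}0$. For a suitable $l$ there is an $lm$-form $\sigma$ with $\divi\sigma=-lm\Delta$. It is lc at all valuations of $K$, because $X$ is proper. The function $f=\theta^l/\sigma$ satisfies $\divi f+lG=lm\Delta\ge0$. By \eqref{factor} and Lemma \ref{gauss}, $\Theta$ is lc at every valuation which is non-negative on $R$.
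\end{proof}

\subsection{Varieties with strongly log canonical Cox rings}

We prove the `if' direction for forms of arbitrary degree, since this will be needed in Section \ref{fanosec}.

\begin{theo}\label{if}
Let $\sigma$ be an $e$-form of $K$ and let $D\in\Gamma$. Suppose that $\Xi=t^D\sigma\tau^e$ is lc at every valuation of $L$ which is non-negative on $R$. Then there are $l\ge1$ and $0\ne f\in H^0(X,lD)$ such that $\sigma^l/f$ is lc at all valuations of $K$.

In particular, if $R$ is strongly log canonical, then $X$ is strongly of Calabi-Yau type.
\end{theo}

\begin{proof}
\begin{step}\label{s1}
We reduce to finitely many sections.

Apply Lemma \ref{compact} to $R$ and the functions $\Xi/\zeta^e$, where $\zeta$ runs over the log forms of $L$. Passing to homogeneous components, we find non-zero elements
\[
s_i=f_it^{D_i}\in R\qquad(1\le i\le q)
\]
such that $\Xi$ is lc at every valuation which is non-negative on all the $s_i$. For a Gauss valuation $w_{v,\ell}$, Lemma \ref{gauss} turns this into the following implication:
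\begin{equation}\label{imp}
\begin{gathered}
v(f_i)+\ell(D_i)\ge0\ \text{ for all }i\\
\Longrightarrow\quad v(\sigma/\eta^e)+\ell(D)\ge0\ \text{ for some log form }\eta .
\end{gathered}
\end{equation}
\end{step}

\begin{step}\label{s2}
We find one linear system which works for all valuations of $K$.

Consider the rational polyhedron
\[
\Pi=\Bigl\{\lambda\in\Q_{\ge0}^q\ \Big|\ \sum\lambda_iD_i=D\Bigr\}.
\]
By \eqref{imp} with $v$ trivial, any $\ell:\Gamma\to\Q$ which is non-negative on the $D_i$ is non-negative on $D$. So $\Pi\neq\emptyset$ by Farkas's lemma. Since $\Pi$ contains no line, it has a finite non-empty set of vertices. Let $l$ be a common denominator of their coordinates. For each vertex $\lambda$, put
\[
g_\lambda=\prod_if_i^{\,l\lambda_i}\in H^0(X,lD).
\]

We use linear programming duality \cite[Chapter 7]{sch} in the following form. Let $\Lambda$ be a non-zero divisible ordered abelian group. Let $b_1,\dots,b_q\in\Lambda$ satisfy $\sum\mu_ib_i\ge0$ for all $\mu\in\Z^q_{\ge0}$ with $\sum\mu_iD_i=0$. Then there are a vertex $\lambda$ of $\Pi$ and a homomorphism $\ell:\Gamma\to\Lambda$ such that
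\begin{equation}\label{dual}
b_i+\ell(D_i)\ge0\ \text{ for all }i,\qquad \ell(D)=-\sum\lambda_ib_i .
\end{equation}
For $\Lambda=\Q$ this is the usual theorem. The hypothesis need only be checked for finitely many $\mu$, so for fixed $D_i$ and $D$ the statement is a first-order sentence about ordered groups. It therefore holds for every $\Lambda$, because the theory of non-zero divisible ordered abelian groups is complete \cite[Section 3.1]{mar}.

Let $v$ be any valuation of $K$. Embed its value group in such a $\Lambda$, and put $b_i=v(f_i)$. If $\mu\in\Z^q_{\ge0}$ and $\sum\mu_iD_i=0$, then $\prod f_i^{\mu_i}\in H^0(X,\OO_X)=k$, so $\sum\mu_ib_i=0$. Thus there are $\lambda$ and $\ell$ as in \eqref{dual}. By \eqref{imp}, some log form $\eta$ satisfies
\[
l\,v(\sigma/\eta^e)\ge-l\,\ell(D)=v(g_\lambda).
\]
In other words, $\sigma^l/g_\lambda$ is lc at $v$.
\end{step}

\begin{step}
Apply Proposition \ref{bertini} to $\sigma^l$ and the span $W$ of the $g_\lambda$. Since $W^M\subset H^0(X,lMD)$, this proves the first assertion, with $lM$ in place of $l$.

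For the second, take $\sigma=\theta$ and $D=G$, and let $l$ and $f$ be given by the first. The $\Q$-divisor $\Delta=(\divi f+lG)/(lm)$ is effective, and $\divi(\theta^l/f)=-lm\Delta$. So $K_X+\Delta\sim_{\Q}0$ and $(X,\Delta)$ is strongly lc.\qedhere
\end{step}
\end{proof}

A familiar surface shows that valuations of higher rank cannot be omitted.

\begin{exa}\label{cusp}
Let $k=\mathbf C$. The smooth locus of a cuspidal plane cubic is the additive group, with the flex as origin. Blow up nine distinct points of it whose sum is non-zero. Let $X$ be the resulting surface, $R$ a Cox ring of $X$, and $C\sim-K_X$ the strict transform of the cubic. Then $C$ is nef, and $\OO_C(C)$ has infinite order in $\Pic^0(C)\simeq\mathbf C$. Hence $h^0(X,lC)=1$ for all $l\geq1$, and $C$ is the only effective $\Q$-divisor which is $\Q$-linearly equivalent to $-K_X$. The pair $(X,C)$ is not log canonical at the cusp. Thus $X$ is not of Calabi-Yau type.

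Nevertheless, $\Theta$ is lc at every real valuation $w$ which is non-negative on $R$. To see this, let $x\in X$ be the center of $w|_K$. For $D\in\Gamma$, let $g_D$ be a local equation of $D$ at $x$, and put $\beta(D)=w(t^D/g_D)$. The function $\beta$ is additive. It is non-negative on ample divisors, since a multiple of such a divisor has a section not vanishing at $x$. If $A\in\Gamma$ is ample, so is $jG+A$, and hence
\[
j\beta(G)+\beta(A)\ge0\qquad\text{for all }j\ge0 .
\]
As the values are real, $\beta(G)\ge0$. The form $g_G\theta$ is lc at $w|_K$ by Lemma \ref{basic}(1). Therefore $\Theta=(t^G/g_G)(g_G\theta)\tau^m$ is lc at $w$ by Lemma \ref{gauss}.
\end{exa}

\section{Mori dream spaces in positive characteristic}

When $R$ is of finite type, no compactness argument is needed in Step \ref{s1}, and we can work with divisorial valuations alone. The idea of using the generic member of a linear system over a transcendental extension comes from Tanaka \cite{ta2}.

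\begin{proof}[Proof of Theorem \ref{charp}]
We show that both conditions are equivalent to the following one.
\begin{itemize}
\item[$(*)$] There are $l\ge1$ and non-zero $g_1,\dots,g_N\in H^0(X,lG)$ such that at each divisorial valuation of $K$ some $\theta^l/g_i$ is lc.
\end{itemize}

Suppose that $\Spec R$ is log canonical, and let the $s_i$ be homogeneous generators of $R$. Then \eqref{imp} holds for $\sigma=\theta$, $D=G$, $\Lambda=\Q$ and $v$ divisorial or trivial. Step \ref{s2}, applied to these $v$, gives $(*)$. Conversely, a divisorial valuation of $L$ is divisorial or trivial on $K$. So $(*)$ implies that $\Spec R$ is log canonical, by \eqref{factor} and Lemma \ref{gauss}.

Next let $k'=k(c_1,\dots,c_N)$ and $\gamma=\bigwedge\dlog c_i$. An effective $\Q$-divisor $\Delta\sim_{\Q}-K_{X_{k'}}$ has the form $(\divi g+lG_{k'})/(lm)$ for some $l$ and some non-zero $g\in H^0(X,lG)\otimes_kk'$. Since $X_{k'}$ is the generic fiber of $X\times\mathbf A^N\to\mathbf A^N$, discrepancies can be computed on the total space. Thus $(X_{k'},\Delta)$ is log canonical if and only if
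\[
\rho=g^{-1}\theta^l\gamma^{lm}
\]
is lc at all divisorial valuations $w$ of $K(c_1,\dots,c_N)$ which are trivial on $k'$.

Assume $(*)$ and take $g=\sum c_ig_i$. Given such a $w$, put $v=w|_K$ and choose $i$ with $v(g_i)$ minimal. Then $w(g/g_i)\geq0$, and $v(\theta^l/(g_i\eta^{lm}))\ge0$ for some log form $\eta$. Replacing $c_i$ by $g$ in $\eta\wedge\gamma$ gives the log form $\zeta=(c_ig_i/g)\,\eta\wedge\gamma$. It satisfies
\[
w(\rho/\zeta^{lm})=v\bigl(\theta^l/(g_i\eta^{lm})\bigr)+(lm-1)\,w(g/g_i)\ge0 .
\]
So $X_{k'}$ is of Calabi-Yau type.

Conversely, suppose that $(X_{k'},\Delta)$ is log canonical. After clearing denominators, write $g=\sum g_Jc^J$ with $g_J\in H^0(X,lG)$. For a divisorial valuation $v$ of $K$, the Gauss valuation $w=w_{v,0}$ of $K(c_1,\dots,c_N)$ is divisorial and trivial on $k'$. Choose $J$ with $v(g_J)=w(g)$. By Lemma \ref{gauss}, $\theta^l/g_J$ is lc at $v$. This proves $(*)$.

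Finally, assume $(*)$ and $\dim X\le3$. By \cite{cop1,cop2}, there is a smooth proper model $X'$ of $K$ on which the fractional ideal $(g_1,\dots,g_N)$ is invertible and the divisors of $\theta,g_1,\dots,g_N$ are supported in one simple normal crossing divisor. Near any $x\in X'$ some $g_i$ generates this ideal. By $(*)$, the coefficients of $\divi(\theta^l/g_i)$ near $x$ are at least $-lm$. So $\theta^l/g_i$ is lc at all valuations with center $x$, by Lemma \ref{basic}(1). Proposition \ref{bertini} now yields a boundary over $k$, as at the end of the proof of Theorem \ref{if}.
\end{proof}

\section{Varieties of Fano type}\label{fanosec}

Theorem \ref{if} also gives the log terminal counterpart of Theorem \ref{main}.

\begin{theo}\label{fano}
Let $X$ and $R$ be as in Theorem \ref{main}. Then $X$ is strongly of Fano type if and only if $R$ is strongly log terminal. In characteristic zero, or if $\dim X\le3$, these conditions are equivalent to $X$ being of Fano type.
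\end{theo}

In particular, if $X$ is $\Q$-factorial over an algebraically closed field of characteristic zero, a strongly log terminal Cox ring of $X$ is automatically of finite type, by \cite[Corollary 1.3.2]{bchm}.

\begin{proof}
The last assertion follows from Remark \ref{same}.

Let $(X,\Delta)$ be strongly klt with $-(K_X+\Delta)$ ample. Let $w$ be a non-trivial valuation which is non-negative on $R$, and let $x\in X$ be the center of $v=w|_K$. For sufficiently divisible $l$, choose $H\in|-lm(K_X+\Delta)|$ not containing $x$. There is $f\in H^0(X,lG)$ with $\divi(\theta^l/f)=-lm\Delta-H$. If $v$ is non-trivial, then $\theta^l/f$ is klt at $v$, so $\Theta$ is klt at $w$ by \eqref{factor} and Lemma \ref{gauss}.

Suppose that $v$ is trivial. Then $\ell(D)=w(t^D)$ is non-negative whenever $H^0(X,D)\neq0$. If $\ell\ne0$, choose $D$ with $\ell(D)>0$. Since $G$ is big, $H^0(X,jG-D)\ne0$ for some $j>0$. Hence $\ell(G)>0$, and $\Theta$ is klt at $w$ by Lemma \ref{gauss}. If $\ell=0$, then $w$ has a center on $Y$, and we apply Lemmas \ref{krull} and \ref{basic}(1). This proves the `only if' direction.

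Now let $R$ be strongly log terminal and let $0\neq u\in R$. We claim that, for some $e\ge1$, the form $\Theta^e/u$ is lc at every valuation $w$ which is non-negative on $R$.

First fix $w$. If $w(u)=0$, then $e=1$ works. Otherwise, let $\Lambda'$ be the largest convex subgroup of the value group not containing $w(u)$. The valuation $w\bmod\Lambda'$ is non-trivial and non-negative on $R$. So there is a log form $\zeta$ for which $a=w(\Theta/\zeta^m)$ is positive and not in $\Lambda'$. The convex subgroup generated by $a$ then contains $w(u)$, that is, $ea\ge w(u)$ for some $e$. By Lemma \ref{compact}, applied to the functions $(\Theta/\zeta^m)^e/u$, finitely many values of $e$ suffice for all $w$. Since $\Theta$ is lc at every such $w$, the largest of them proves the claim.

By Theorem \ref{if}, there is a strongly lc pair $(X,\Delta_1)$ with $K_X+\Delta_1\sim_{\Q}0$. Choose an ample Cartier divisor $A\in\Gamma$ and $0\neq u=ht^A\in R$ such that the support of $H=\divi h+A$ contains both the support of $\Delta_1$ and the singular locus of $X$. Apply Theorem \ref{if} to
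\[
\Theta^e/u=t^{eG-A}(\theta^e/h)\,\tau^{em}.
\]
We obtain $f\in H^0(X,l(eG-A))$ such that $\theta^{el}/(h^lf)$ is lc at all valuations of $K$. Write its divisor as $-elm\Delta_2$. Then
\[
elm\Delta_2=lH+\bigl(\divi f+l(eG-A)\bigr)\ge lH .
\]
With $\epsilon=1/(em)$, the $\Q$-divisor $\Delta=\frac12(\Delta_1+\Delta_2-\epsilon H)$ is therefore effective, and $-(K_X+\Delta)\sim_{\Q}\frac{\epsilon}{2}H$ is ample.

It remains to check that $(X,\Delta)$ is strongly klt. For sufficiently divisible $j$, take $j$-forms $\sigma_1,\sigma_2$ with $\divi\sigma_i=-j\Delta_i$. Both are lc at all valuations. Let $v$ be a non-trivial valuation with center $x$, and let $h_x$ be a local equation of $H$ at $x$. Then $\sigma_1\sigma_2h_x^{j\epsilon}$ is a generator for $(X,\Delta)$ at $x$. If $x\in H$, it is klt at $v$ because $v(h_x)>0$. If $x\notin H$, it is klt at $v$ because $\sigma_1$ is, by Lemma \ref{basic}(1).
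\end{proof}

\end{document}
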